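\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,bm,enumitem,hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sD}{\mathsf{D}}
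\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\title{The $3$-fold elliptic DT/PT vertex correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
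\maketitle

\begin{abstract}
Kuhn, Liu and Thimm proved the DT/PT correspondence for K-theoretic $3$-fold vertices. We lift it to elliptic vertices, with three arbitrary legs and in every rank. The elliptic correspondence couples $r$ vertices to $s$ dual vertices, and it holds exactly when the Calabi--Yau weight satisfies $\kappa^{r-s}=1$. For $r=s=1$ this is no condition, and the K-theoretic product formula is a limit. We also classify the odd multiplicative genera which satisfy the correspondence: they are the elliptic ones and their degenerations. The proof identifies the two sides with elliptic genera of two opposite GIT quotients of a space of quiver representations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{DT and PT vertices}

\subsubsection{}

Let $\sT\coloneqq(\bC^\times)^3$ act on $S\coloneqq\bC[x_1,x_2,x_3]$ so that $x_i$ has weight $t_i$, and put $\kappa\coloneqq t_1t_2t_3$. Torus localization assembles the Donaldson--Thomas (DT) and Pandharipande--Thomas (PT) theories of a toric $3$-fold from local series called \emph{vertices} \cite{MNOP,PT}. A vertex depends on a triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of partitions, its \emph{legs}. They are the cross-sections, along the three axes, of a unique monomial Cohen--Macaulay curve $C\subset\bC^3$.

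We use the moduli spaces of \cite[\S1.2]{KLT}. Let $\bar X\coloneqq(\bP^1)^3$, let $D\coloneqq\bar X\setminus\bC^3$, and let $\bar C$ be the closure of $C$. For $M\in\{\DT,\PT\}$, the quasi-projective scheme $M_{\lambda,n}$ parameterizes $M$-stable pairs $I=[\cO_{\bar X}\to\cF]$ whose derived restriction to $D$ is given by $\lambda$. We index them by $n=\chi(\cF)-\chi(\cO_{\bar C})$. The scheme has a symmetric perfect obstruction theory, with virtual tangent class $-\chi(I,I(-D))$. Its $\sT$-fixed locus is projective. This locus is empty for $n<0$ and is the point $\bar C$ for $n=0$. For $M=\PT$ and three non-empty legs it can have positive dimension.

\subsubsection{}

The K-theoretic vertex is $\sV^{M,K}_\lambda\coloneqq\sum_nQ^n\chi(M_{\lambda,n},\hat\cO^\vir)$. The main theorem of Kuhn, Liu and Thimm \cite{KLT} is
\begin{equation}\label{eq:KLT}
\sV^{\DT,K}_\lambda=\sV^{\PT,K}_\lambda\,\sV^{\DT,K}_\emptyset .
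\end{equation}
It had been conjectured in cohomology in \cite{PT} and in K-theory in \cite{NO}.

In localization formulas, cohomology attaches the factor $x$ to a weight $e^x$, and symmetrized K-theory attaches $e^{x/2}-e^{-x/2}$. Elliptic cohomology attaches the odd theta function
\[ \vartheta(x)\coloneqq(e^{x/2}-e^{-x/2})\prod_{m\ge1}\frac{(1-p^me^x)(1-p^me^{-x})}{(1-p^m)^2},\qquad|p|<1. \]
This paper determines what becomes of \eqref{eq:KLT} when $p\neq0$. The formula itself becomes false. In its correct replacement, the vertex with legs interacts with a second vertex of the opposite stability, and the two separate only in a limit.

\subsection{Elliptic vertices}

\subsubsection{}

Inside $\vartheta$, a weight stands for its logarithm, a linear function on the Lie algebra of the torus. We write $t_i=e^{\epsilon_i}$, $\epsilon\coloneqq\epsilon_1+\epsilon_2+\epsilon_3$ and $\kappa^{1/2}\coloneqq e^{\epsilon/2}$. If a torus acts trivially on a scheme, an equivariant vector bundle $\cB$ has Chern roots $c+w$, where $c$ is an ordinary Chern root and $w$ is a weight. Set
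\[ \vartheta(\cB)\coloneqq\prod\vartheta(c+w),\qquad
\Phi(\cB)\coloneqq\prod_{w=0}\frac{c}{\vartheta(c)}\prod_{w\ne0}\frac1{\vartheta(c+w)}. \]
The class $\Phi$ is invertible, so it extends multiplicatively to K-theory.

\subsubsection{}\label{def:vertex}

\begin{definition}
Fix lists of legs $\vec\lambda=(\lambda^1,\dots,\lambda^r)$ and $\vec\mu=(\mu^1,\dots,\mu^s)$. Let $\sH\coloneqq\sT\times(\bC^\times)^{r+s}$, with new \emph{framing weights} $u_1,\dots,u_r,v_1,\dots,v_s$. For $M,M'\in\{\DT,\PT\}$, let $\sH$ act through $\sT$ on
\[ Y^{M|M'}_n\coloneqq\bigsqcup_{\sum m_\alpha+\sum n_\beta=n}\;\prod_{\alpha=1}^rM_{\lambda^\alpha,m_\alpha}\times\prod_{\beta=1}^sM'_{\mu^\beta,n_\beta}. \]
Let $\cI_\alpha$ and $\cJ_\beta$ be the universal pairs of the factors, and define K-theory classes
\[ \cE\coloneqq\sum_\alpha u_\alpha\cI_\alpha-\sum_\beta v_\beta\cJ_\beta^\vee,\qquad
\cT\coloneqq\chi(E_0,E_0(-D))-\chi(\cE,\cE(-D)), \]
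where $E_0$ is the value of $\cE$ at the fixed point with $n=0$. The \emph{elliptic vertex of rank $(r|s)$} is
\[ \sV^{M|M'}_{\vec\lambda|\vec\mu}\coloneqq\sum_{n\ge0}Q^n\int_{[(Y_n^{M|M'})^\sH]^\vir}\Phi(\cT)=1+O(Q). \]
\end{definition}

In rank $(1|0)$ we write $\sV^M_\lambda$. It is the series of virtual chiral elliptic genera \cite[\S8]{FMR} of the schemes $M_{\lambda,n}$, divided by its leading term. That term is the same for DT and PT. At $p=0$, virtual localization and Riemann--Roch \cite{FG} identify $\sV^M_\lambda$ with $\sV^{M,K}_\lambda$, normalized in the same way. Since $\cE\mapsto-\cE^\vee$ preserves $\cT$, there is a symmetry
\begin{equation}\label{eq:symmetry}
\sV^{M|M'}_{\vec\lambda|\vec\mu}(u\,|\,v)=\sV^{M'|M}_{\vec\mu|\vec\lambda}(v^{-1}\,|\,u^{-1}).
\end{equation}

\subsection{The main theorem and its consequences}

\subsubsection{}\label{thm:main}

Let $\sM(Q)\coloneqq\prod_{m\ge1}(1-Q^m)^{-m}$ be the generating series of plane partitions. By \eqref{eq:symmetry} it is enough to consider $r\ge s$.

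\begin{theorem}[Elliptic DT/PT vertex correspondence]
Let $\rho\coloneqq r-s\ge0$, and let all legs be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item If $\rho=0$, then, with no restriction on any parameter,
\[ \sV^{\DT|\PT}_{\vec\lambda|\vec\mu}=\sV^{\PT|\DT}_{\vec\lambda|\vec\mu}. \]
\item Let $\rho>0$ and $k\in\bZ$, and put $d\coloneqq\rho/\gcd(k,\rho)$ and $\varsigma\coloneqq(-1)^{\rho+k}$. Both vertices are regular along the hyperplane $\epsilon=2\pi ik/\rho$, and on it
\[ \sV^{\DT|\PT}_{\vec\lambda|\vec\mu}=\sV^{\PT|\DT}_{\vec\lambda|\vec\mu}\cdot\sM\big((\varsigma Q)^d\big)^{\rho/d}. \]
\item If $\epsilon$ is fixed at a value with $\kappa^\rho\ne1$, then the ratio of the two vertices depends on the legs, already in the coefficient of $pQ$.
\end{enumerate}
\end{theorem}

Thus the ratio is independent of the legs if and only if $\kappa^{r-s}=1$.

\subsubsection{}\label{cor:K}

In K-theory the condition on $\kappa$ disappears. Let $\sZ_\rho$ be the DT vertex of rank $(\rho|0)$ with empty legs at $p=0$. It is independent of the framing weights and is computed in \cite{FMR}.

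\begin{corollary}
At $p=0$, for all $\kappa$ and all legs,
\[ \sV^{\DT|\PT}_{\vec\lambda|\vec\mu}=\sV^{\PT|\DT}_{\vec\lambda|\vec\mu}\cdot
\begin{cases}\sZ_{r-s}&r\ge s,\\ \sZ_{s-r}^{-1}&r\le s.\end{cases} \]
\end{corollary}

Rank $(1|0)$ is \eqref{eq:KLT}. We obtain it from $\sV^{\DT|\PT}_{\lambda|\emptyset}=\sV^{\PT|\DT}_{\lambda|\emptyset}$ by letting $p\to0$ and then $v_1\to\infty$.

Rank $(1|s)$ with $\vec\mu$ empty is a fully equivariant descendent correspondence, of the kind asked for in \cite[\S1.3]{KLT}. Indeed, let $\psi^m$ be the Adams operations and put $\cV\coloneqq\chi(\cF)-\chi(\cO_{\bar C})$. The left side is then the K-theoretic DT vertex with the insertion
\[ \prod_{\beta=1}^s(-\kappa^{1/2})^n\exp\sum_{m\ge1}\frac{\kappa^m-1}{m}\Big(\frac{u_1}{v_\beta}\Big)^m\psi^m\cV, \]
by \eqref{eq:T} below. As $s$ varies, the coefficients of these series span all polynomials in the $\psi^m\cV$ over $\bQ(\kappa^{1/2})$. The right side is an explicit sum of PT descendent vertices, indexed by $s$-tuples of plane partitions.

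\subsubsection{}\label{cor:toric}

For a smooth projective toric $3$-fold $X$ and curve classes $\beta_1,\beta_2$, define
\[ \langle M_{\beta_1},M'_{\beta_2}\rangle\coloneqq\sum_{m,n}Q^{m+n}\int\Phi\Big(T^\vir_M+T^\vir_{M'}+u\,\chi(X,\cI\otimes\cJ)+u^{-1}\chi(X,\cI^\vee\otimes\cJ^\vee)\Big), \]
where the integral is over the virtual class of $(M_{\beta_1,m}(X)\times M'_{\beta_2,n}(X))^\sT$.

\begin{corollary}
$\langle\DT_{\beta_1},\PT_{\beta_2}\rangle=\langle\PT_{\beta_1},\DT_{\beta_2}\rangle$.
\end{corollary}

This identity makes sense on any smooth projective $3$-fold. We prove it only in the toric case.

\subsubsection{}\label{thm:classification}

One may replace $\vartheta$ in Definition~\ref{def:vertex} by any odd power series. Neither \eqref{eq:KLT} nor Theorem~\ref{thm:main}(i) can be extended further in this way.

\begin{theorem}
Let $f(x)=x+O(x^3)$ be an odd series in $\bC[[x]]$, and define vertices using $f$.
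\begin{enumerate}[label=(\roman*)]
\item $\sV^\DT_\lambda=\sV^\PT_\lambda\sV^\DT_\emptyset$ holds for all $\lambda$ if and only if $f(x)=x$ or $f(x)=\sinh(cx)/c$.
\item Theorem~\ref{thm:main}(i) holds if and only if $f(x)=e^{cx^2}\sigma(x;g_2,g_3)$ for some $c,g_2,g_3\in\bC$, where $\sigma$ is the Weierstrass function.
\end{enumerate}
\end{theorem}

\subsubsection{}

The closest earlier results are the following. In \cite{KLT2}, Kuhn, Liu and Thimm prove an operational form of \eqref{eq:KLT}, in terms of implicitly defined K-homology classes. They make the resulting descendent correspondence explicit in the Calabi--Yau limit. Kimura and Noshita \cite{KiNo} present the K-theoretic DT and PT vertices as Jeffrey--Kirwan residues of one integrand in opposite chambers, and also consider higher rank. Our quiver model is a geometric form of their description.

Elliptic DT invariants without legs were studied by Benini, Bonelli, Poggi and Tanzini \cite{BBPT}. The MacMahon factor in Theorem~\ref{thm:main}(ii) is the value they predicted for these invariants. Fasola, Monavari and Ricolfi derived that value from a conjectural independence of $p$ \cite[Conjecture 8.9, Theorem 8.11]{FMR}. We do not assume this conjecture.

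The invariance of elliptic genera under flops, and their characterization by it, are due to Totaro \cite{Tot} and Borisov--Libgober \cite{BL}. Liu \cite{Liu} shows that wall-crossing terms for elliptic genera vanish under a rank condition, by the residue theorem on the elliptic curve, and we borrow this idea. His applications to sheaves with a generic parameter assume a simple wall, which the DT/PT wall is not. For a quiver without loops, Theorem~\ref{thm:flop} below is an identity of Kajihara and Noumi \cite{KaNo}.

\subsection{Strategy and tools}

\subsubsection{}

In \S\ref{sec:quiver} we consider a one-vertex quiver with loops and with equally many incoming and outgoing framing arrows. We show that its two moduli spaces have the same equivariant elliptic genus. Passing to the maximal torus of the gauge group makes all walls simple. This step creates unwanted poles, which we account for by adding one loop to the quiver.

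In \S\ref{sec:setup} we identify the two vertices with such elliptic genera. The framing arrows are the generators and relations of the ideals of the curves $C$. This proves Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:toric}.

In \S\ref{sec:unbalanced} we reach $r>s$ by adding $r-s$ dual vertices without legs, and then decoupling them. In K-theory this is done by a limit, and at roots of unity by a cosection. The converse statements are proved in \S\ref{sec:sharp}. We do not use \eqref{eq:KLT} anywhere.

\section{Elliptic genera of quiver varieties}\label{sec:quiver}

\subsection{Two quotients}

\subsubsection{}

In this section $\sH$ is any torus, and $A,B,L$ are finite-dimensional representations of it. Let $V\coloneqq\bC^n$, $G\coloneqq\GL(V)$, $\fg\coloneqq\End(V)$, and
\[ \Rep\coloneqq\Hom(A,V)\oplus\Hom(L\otimes V,V)\oplus\Hom(V,B)\ \ni\ (a,x,b). \]
Call a subspace of $V$ \emph{invariant} if all components of $x$ preserve it. Let $\cN^+_n=\cN_n^+(A,B)$ be the quotient by $G$ of the locus where no proper invariant subspace contains $\im a$. Let $\cN_n^-$ be the quotient of the locus where $\ker b$ contains no non-zero invariant subspace. These are the GIT quotients for the characters $\det^{\pm1}$ \cite{King}.

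The action on both loci is free. So $\cN^\pm_n$ is smooth, and every representation of $G\times\sH$ defines an equivariant bundle on it. Its tangent bundle $T$ has class $\Rep-\fg$.

\subsubsection{}\label{def:acyclic}

\begin{definition}
The data $(A,B,L)$ is \emph{acyclic} if no non-empty product of weights of $L$ is trivial, and no weight of $B$ equals a weight of $A$ times a possibly empty product of weights of $L$.
\end{definition}

Assume this from now on. Given $\gamma\in\Char(\sH)^n$, let $\sH$ act diagonally on $V$ with weights $\gamma$, and denote $\sH$-fixed parts by a superscript $\gamma$. Then
\[ (\cN_n^\pm)^\sH=\bigsqcup_{\gamma\in\Char(\sH)^n/S_n}\Rep^\gamma\git_\pm G^\gamma . \]
Let $\sD\subset G$ be the diagonal torus, with weights $z_1,\dots,z_n$ on $V$. The matrix entries which span $\Rep^\gamma$ are the edges of a directed graph on $\{\infty,1,\dots,n\}$. An edge $i\to j$ has $\sD$-weight $z_j-z_i$, where $z_\infty\coloneqq0$. By acyclicity this graph has no oriented cycle, so the $\sD$-weights of $\Rep^\gamma$ lie in an open half-space. Hence all GIT quotients of $\Rep^\gamma$ by $\sD$ or $G^\gamma$ are projective. Stable points exist only if the graph is connected, which happens for finitely many $\gamma$. So for an equivariant vector bundle $\cB$ we may define the meromorphic function
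\[ \sE(\cN_n^\pm,\cB)\coloneqq\int_{(\cN^\pm_n)^\sH}\vartheta(\cB)\,\Phi(T). \]

\subsubsection{}\label{thm:flop}

\begin{theorem}
Let $(A,B,L)$ be acyclic with $\dim A=\dim B$, and let $y$ be an independent weight. Then $\sE(\cN_n^+,y\otimes T)=\sE(\cN^-_n,y\otimes T)$.
\end{theorem}

The two sides are the equivariant elliptic genera of $\cN_n^\pm$. They are entire in $\log y$, so $y$ may afterwards be specialized to any weight of $\sH$.

\subsection{Abelian wall-crossing}

\subsubsection{}

We need two standard integration formulas for $X=\Rep^\gamma$. The vectors $\pm z_i$ and $z_i-z_j$ form a unimodular system. The hyperplanes they span are the \emph{walls} $\xi^\perp$, for cocharacters $0\ne\xi\in\{0,1\}^n$ of $\sD$. If $\eta$ lies on no wall, then $\sD$ acts freely on the $\eta$-semistable locus, and $X\git_\eta\sD$ is smooth and projective, possibly empty. This applies to $\eta^\pm\coloneqq\pm\sum z_i$.

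The first formula is Martin's \cite[Theorem B]{Mar}. If a power series $F(z)$ is invariant under the Weyl group $W^\gamma$ of $G^\gamma$, then
\begin{equation}\label{eq:martin}
\int_{X\git_\pm G^\gamma}F=\frac1{|W^\gamma|}\int_{X\git_{\eta^\pm}\sD}F\prod_{i\ne j,\ \gamma_i=\gamma_j}(z_i-z_j).
\end{equation}

The second is the wall-crossing formula of Guillemin and Kalkman \cite{GK}. Let $\eta$ pass through a generic point $\eta_0$ of $\xi^\perp$, with $\eta(\xi)$ increasing. Choose a subtorus $\sD'$ complementary to $\xi$, and write $z=z'+\nu\xi$. For any power series $F$, the integral $\int_{X\git_\eta\sD}F$ jumps by
\begin{equation}\label{eq:GK}
\int_{X^\xi\git_{\eta_0}\sD'}\Res_{\nu=0}\frac{F}{e(X/X^\xi)}(z'+\nu\xi)\,d\nu .
\end{equation}
Here $X^\xi$ is the $\xi$-fixed subspace, $e$ is the product of the $\sD$-weights, and one expands in $z'$ before taking the residue.

\subsubsection{}\label{prop:periodic}

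Let $\Lambda\coloneqq2\pi i\bZ+\bZ\log p$. The function $\vartheta$ has simple zeros at $\Lambda$ and no others, and
\begin{equation}\label{eq:quasi}
\vartheta(x+2\pi i)=-\vartheta(x),\qquad\vartheta(x+\log p)=-p^{-1/2}e^{-x}\vartheta(x).
\end{equation}

\begin{proposition}
Let $(A,B,L)$ be acyclic and let $\cB$ be a representation of $G\times\sH$. Suppose that
\[ \Omega(z)\coloneqq\frac{\vartheta(\cB)\prod_{i\ne j}\vartheta(z_i-z_j)}{\vartheta(\Rep)}, \]
formed from the weights of $\sD\times\sH$, is $\Lambda$-periodic in each $z_i$. Then $\sE(\cN_n^+,\cB)=\sE(\cN_n^-,\cB)$.
\end{proposition}

\begin{proof}
It suffices to work at a very general point of the Lie algebra of $\sH$. Evaluation at this point embeds $\Char(\sH)$, now written additively, in $\bC/\Lambda$. For each $\gamma$, the function $e(\Rep^\gamma)\,\Omega(\gamma+z)$ is holomorphic at $z=0$. For $\eta$ on no wall, consider the finite sum
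\[ J(\eta)\coloneqq\sum_{\gamma\in\Char(\sH)^n}\int_{\Rep^\gamma\git_\eta\sD}e(\Rep^\gamma)\,\Omega(\gamma+z). \]
The integrand is $\vartheta(\cB)\Phi(\Rep-\fg)$ times the product of the roots of $G^\gamma$. Since $W^\gamma$ is the stabilizer of $\gamma$ in $S_n$, formula \eqref{eq:martin} gives $J(\eta^\pm)=n!\,\sE(\cN_n^\pm,\cB)$.

Join $\eta^-$ to $\eta^+$ by a generic path. By \eqref{eq:GK}, the jump of $J$ at a point $\eta_0\in\xi^\perp$ is, up to sign,
\[ \sum_\gamma\int_{\Rep^{\gamma,\xi}\git_{\eta_0}\sD'}\Res_{\nu=0}\Omega_\gamma(z',\nu)\,d\nu,\qquad
\Omega_\gamma(z',\nu)\coloneqq e(\Rep^{\gamma,\xi})\,\Omega(\gamma+z'+\nu\xi). \]
Replacing $\gamma$ by $\gamma+c\xi$, with $c\in\Char(\sH)$, does not change the subspace $\Rep^{\gamma,\xi}\subset\Rep$. It replaces $\Omega_\gamma(z',\nu)$ by $\Omega_\gamma(z',\nu+c)$. So it is enough to show that
\[ \sum_{c\in\Char(\sH)}\Res_{\nu=c}\Omega_\gamma(z',\nu)\,d\nu=0 . \]

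Each factor in the denominator of $\Omega_\gamma$ has the form $\vartheta(\ell(z')+\ell(\xi)\nu+c)$, with $\ell(\xi)\in\{0,\pm1\}$ and $c\in\Char(\sH)$. If $\ell(\xi)=0$, the factor is either non-zero at $z'=0$, or its zero is cancelled by $e(\Rep^{\gamma,\xi})$. Therefore each Taylor coefficient of $\Omega_\gamma$ in $z'$ is an elliptic function of $\nu$, all of whose poles lie in $\Char(\sH)\subset\bC/\Lambda$. Its residues sum to zero.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:flop}]
The bundle $y\otimes T$ does not come from a representation of $G\times\sH$, so we enlarge the quiver. Replace $\sH$ by $\sH\times\bC^\times$, where the new factor has weight $y$, and replace $L$ by $L+y^{-1}$. The new data is acyclic. Let $\tilde\cN_n^\pm$ be its quotients, and let $\phi\in y\otimes\fg$ be the new loop. Take $\cB\coloneqq y\otimes\Rep$, where $\Rep$ is still the old space. This bundle has the invariant section
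\[ (\phi a,\ [\phi,x],\ -b\phi). \]
Where the section vanishes, $\ker\phi$ is an invariant subspace containing $\im a$, and $\im\phi$ is an invariant subspace contained in $\ker b$. For either stability condition this forces $\phi=0$.

On a fixed component where some weight of $V$ involves $y$, stability gives $\phi\ne0$ at every point. There the fixed part of $\cB$ has a nowhere vanishing section, so $\vartheta(\cB)=0$. The remaining fixed components are those of $\cN_n^\pm$. On them the integrand is
\[ \vartheta(y\otimes\Rep)\,\Phi(T+y\otimes\fg)=\vartheta(y\otimes T)\,\Phi(T). \]
Hence $\sE(\tilde\cN_n^\pm,\cB)=\sE(\cN^\pm_n,y\otimes T)$.

Up to a factor independent of $z$, the function $\Omega$ of the enlarged quiver is
\[ \prod_{w\in\Rep}\frac{\vartheta(w+\log y)}{\vartheta(w)}\prod_{i\ne j}\frac{\vartheta(z_i-z_j)}{\vartheta(z_i-z_j+\log y)}. \]
By \eqref{eq:quasi} it is invariant under $z_i\mapsto z_i+2\pi i$. Under $z_i\mapsto z_i+\log p$ it is multiplied by $y^{\dim B-\dim A}=1$, because the factors involving $z_i-z_j$ and $z_j-z_i$ have inverse multipliers. So Proposition~\ref{prop:periodic} applies.
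\end{proof}

\section{The DT/PT setup}\label{sec:setup}

\subsection{Fixed loci}

\subsubsection{}\label{lem:weights}

Fix legs $\lambda$, with curve $C$. Since $C$ is Cohen--Macaulay, its ideal has a minimal equivariant free resolution
\[ 0\to R_1\otimes S\xrightarrow{\varphi}R_0\otimes S\to I_C\to0,\qquad\dim R_0-\dim R_1=1. \]
If $C$ is empty, then $R_0=\bC$ and $R_1=0$.

\begin{lemma}
\begin{enumerate}[label=(\roman*)]
\item Let $w$ be a weight of $R_0$ or $R_1$. Then $w\kappa^m$ is a weight of $I_C$ if and only if $m\ge0$.
\item The character $\chi(I_{\bar C},I_{\bar C}(-D))$ contains no weight $\kappa^m$ with $m\in\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The weights of $R_0\otimes S$ are weights of $I_C$, which settles the case $m\ge0$. If $w\kappa^m$ occurs in $I_C$ for some $m<0$, then so does $w\kappa^{-1}$. The weight $w$ part of the Koszul complex of $(x_1,x_2,x_3)$ on $I_C$ is then the augmented chain complex of a $2$-simplex, which is exact. This contradicts $R_j=\Tor_j(I_C,\bC)$.

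(ii) By \cite[\S3.3]{KLT}, the negative of this character is the vertex character of \cite[\S4]{MNOP}:
\[ S-(R_0-R_1)^\vee\otimes I_C-\sum_{i=1}^3T_{\lambda_i}\Hilb(\bC^2)\otimes\bC[x_i]. \]
By (i), the multiplicities of $\kappa^m$ in the first two terms cancel. By the arm--leg formula, $T_{\lambda_1}\Hilb(\bC^2)$ contains no power of $t_2t_3$, and likewise for the other legs.
\end{proof}

\subsubsection{}\label{lem:fixed}

On closed points, the next lemma is contained in \cite[\S4]{MNOP} and \cite[\S2]{PT}. We also need the scheme structure. Let $\cO_0$ be the skyscraper sheaf at the origin.

\begin{lemma}
There are isomorphisms of schemes
\[ \DT_{\lambda,n}^\sT\cong\Quot_n(\coker\varphi)^\sT,\qquad\PT_{\lambda,n}^\sT\cong\Quot_n(\coker\varphi^\vee)^\sT . \]
Write the universal quotient as $\cV$ in the first case and as $\kappa^{-1}\cV^\vee$ in the second. In both cases the universal pair has K-theory class $I_{\bar C}-\cV\boxtimes\cO_0$.
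\end{lemma}

\begin{proof}
A map from a scheme $Z$ to the fixed locus is a flat $\sT$-equivariant family of pairs $\cO\to\cF$. Away from the origin, each fiber is $\cO\to\cO_{\bar C}$. The same then holds for the family. Indeed, on a toric affine open set missing the origin, $\cF$ is a flat graded quotient of a module whose weight spaces have rank one, and such a quotient is determined by the ranks of its weight spaces.

So the family is determined by the module $F$ of sections of $\cF$ over $\bC^3\times Z$, with its section. There is a localization map
\[ F\to\bigoplus_{i}\cO_C[x_i^{-1}]\otimes\cO_Z . \]
The map $S\to\bigoplus_i\cO_C[x_i^{-1}]$ has kernel $I_C$. Its cokernel is the local cohomology $H\coloneqq H^1_{0}(\cO_C)$.

For DT, the module $F$ is a quotient of $S\otimes\cO_Z$, and the localization map has image $\cO_C\otimes\cO_Z$. Its kernel $\cV$ is a graded quotient of $I_C\otimes\cO_Z$, locally free of rank $n$ over $Z$.

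For PT, the localization map is injective on each fiber, by purity. So in each weight it is the inclusion of a subbundle. Hence $\cV\coloneqq F/(\cO_C\otimes\cO_Z)$ is a graded submodule and a rank $n$ subbundle of $H\otimes\cO_Z$. By graded local duality,
\[ \kappa^{-1}H^\vee=\Ext^2_S(\cO_C,S)=\coker\varphi^\vee, \]
so $\kappa^{-1}\cV^\vee$ is a flat graded quotient of $\coker\varphi^\vee\otimes\cO_Z$.

Both constructions are reversible, by taking a quotient of $S\otimes\cO_Z$ and a preimage in $\bigoplus_i\cO_C[x_i^{-1}]\otimes\cO_Z$ respectively. The K-theory class follows by filtering $\cV$ by total degree.
\end{proof}

\subsubsection{}

Return to Definition~\ref{def:vertex}. Let $W$ be the class of the derived fiber of $E_0$ at the origin, and let $P\coloneqq\prod_i(1-t_i)$ be that of $\cO_0$. In K-theory $\cO_0^\vee=-\kappa^{-1}\cO_0$. So on $Y_n^\sH$ we have $\cE=E_0-\cV\boxtimes\cO_0$, where now
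\[ \cV\coloneqq\sum_\alpha u_\alpha\cV_\alpha+\sum_\beta v_\beta\kappa^{-1}\cV_\beta^\vee \]
is built from the bundles of Lemma~\ref{lem:fixed} on the factors. By bilinearity,
\begin{equation}\label{eq:T}
\cT=W^\vee\cV-\kappa^{-1}W\cV^\vee-P^\vee\cV^\vee\cV .
\end{equation}

The $\sH$-fixed part of $\cT$ is the virtual tangent class of $Y_n^\sH$. Indeed, the cross terms of $\chi(\cE,\cE(-D))$ have non-trivial framing weights, and $\chi(E_0,E_0(-D))$ has no fixed part by Lemma~\ref{lem:weights}(ii).

\subsection{Vertices as elliptic genera}

\subsubsection{}\label{prop:model}

Let $(R^\alpha_\bullet,\varphi_\alpha)$ and $(R^\beta_\bullet,\varphi_\beta)$ be the resolutions for $\lambda^\alpha$ and $\mu^\beta$. Put $L\coloneqq t_1+t_2+t_3$ and
\[ A\coloneqq\sum_\alpha u_\alpha R_0^\alpha+\sum_\beta v_\beta(R_1^\beta)^\vee,\qquad
B\coloneqq\kappa^{-1}\Big(\sum_\alpha u_\alpha R_1^\alpha+\sum_\beta v_\beta(R_0^\beta)^\vee\Big). \]
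Then $W=A-\kappa B$ and $\dim A-\dim B=r-s$.

The data is acyclic. Weights with different framing indices cannot be related by a monomial in the $t_i$. Within one index, of either type, such a relation would say that $\kappa^{-1}$ times a weight of $R_1$ is a weight of $R_0\otimes S$. Lemma~\ref{lem:weights}(i) excludes this.

\begin{proposition}
For all $r,s$ and all legs,
\[ \sV^{\DT|\PT}_{\vec\lambda|\vec\mu}=\sum_nQ^n\,\sE(\cN^+_n,\kappa^{-1}T^\vee),\qquad
\sV^{\PT|\DT}_{\vec\lambda|\vec\mu}=\sum_nQ^n\,\sE(\cN^-_n,\kappa^{-1}T^\vee). \]
The same holds with any odd series $f=x+O(x^3)$ in place of $\vartheta$.
\end{proposition}

\begin{proof}
Let $\psi\colon\kappa B\otimes S\to A\otimes S$ be the direct sum of the $\varphi_\alpha$ and the $\varphi_\beta^\vee$. An $\sH$-fixed quotient splits according to framing weights. So Lemma~\ref{lem:fixed} gives
\[ (Y_n^{\DT|\PT})^\sH\cong Z\coloneqq\Quot_n(\coker\psi)^\sH, \]
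with universal quotient $\cV$.

Lift $\psi$ to the free algebra $\bC\langle x_1,x_2,x_3\rangle$, by ordering the variables in each monomial. Evaluating the lift at $(a,x)$ gives a map $\tilde\psi(a,x)\colon\kappa B\to V$. The function
\[ \mathsf w\coloneqq\tr\big(x_1[x_2,x_3]\big)+\tr\big(b\circ\tilde\psi(a,x)\big) \]
on $\cN_n^+$ has weight $\kappa$. Thus $d\mathsf w$ restricts on $(\cN_n^+)^\sH$ to a section of the fixed part of $\kappa^{-1}T^\vee$.

On $(\cN_n^+)^\sH$, each weight of $V$ is a weight of $A$ times a monomial. So $b=0$ there, by acyclicity. The equations $d\mathsf w=0$ become
\[ [x_i,x_j]=0,\qquad\tilde\psi(a,x)=0 . \]
They say that $V$ is a quotient $S$-module of $\coker\psi$. So the zero scheme is $Z$, and $V|_Z=\cV$.

This gives $Z$ a second perfect obstruction theory. Its virtual tangent class is the fixed part of $T-\kappa^{-1}T^\vee$. We have
\[ T=A^\vee V+V^\vee B+(L^\vee-1)V^\vee V,\qquad -P^\vee=(L^\vee-1)-\kappa^{-1}(L-1). \]
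Comparison with \eqref{eq:T} shows that $(T-\kappa^{-1}T^\vee)|_Z=\cT$. The two obstruction theories on $Z$ therefore have the same K-theory class. On a projective scheme, the virtual class depends only on the scheme and on this K-theory class \cite[Theorem 4.6]{Sie}. Hence $[Z]^\vir$ pushes forward to the Euler class of $(\kappa^{-1}T^\vee)^{\sH}$, and
\[ \int_{[Z]^\vir}\Phi(\cT)=\int_{(\cN_n^+)^\sH}\frac{e\big((\kappa^{-1}T^\vee)^{\sH}\big)}{\Phi(\kappa^{-1}T^\vee)}\,\Phi(T)=\sE(\cN_n^+,\kappa^{-1}T^\vee). \]

For the second formula, transposition and $V\mapsto\kappa^{-1}V^\vee$ give an equivariant isomorphism
\[ \cN_n^-(A,B)\cong\cN_n^+(\kappa^{-1}B^\vee,\kappa^{-1}A^\vee). \]
The data on the right is that of $(\vec\mu|\vec\lambda)$ with framing weights $(v^{-1}|u^{-1})$. Now use the first formula and \eqref{eq:symmetry}.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
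Since $\vartheta$ is odd, $\vartheta(\kappa^{-1}T^\vee)=(-1)^{\rank T}\vartheta(\kappa T)$. The rank of $T$ is the same on both quotients. For $r=s$ we have $\dim A=\dim B$, so the claim follows from Proposition~\ref{prop:model} and Theorem~\ref{thm:flop} at $y=\kappa$.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
The argument of $\Phi$ is $2\chi(\cO_X)-\chi(\cE,\cE)$, for $\cE=u\cI-\cJ^\vee$. Decompose the fixed locus according to the underlying Cohen--Macaulay curves $C_1,C_2\subset X$. The proof of Lemma~\ref{lem:fixed}, applied in each toric chart, identifies each piece with a product of fixed loci of rank $(1|1)$, one for each point of $X^\sT$.

Modifications at different points have disjoint supports. So the argument of $\Phi$ is its value at $(C_1,C_2)$ plus the sum of the local classes \eqref{eq:T}. That value has no fixed part \cite[\S4]{MNOP}. By \cite[Theorem 4.6]{Sie}, the virtual class of the piece is the product of the local ones. The contribution of $(C_1,C_2)$ is therefore a product of vertices $\sV^{M|M'}$, times a factor independent of $M$ and $M'$. Apply Theorem~\ref{thm:main}(i) at each point.
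\end{proof}

\section{DT/PT in unequal ranks}\label{sec:unbalanced}

\subsection{Adding dual vertices}

\subsubsection{}

Let $\rho=r-s>0$. Extend $\vec\mu$ by $\rho$ empty triples of legs, with framing weights $v_{s+1},\dots,v_r$. Use the subscript $1$ for the old factors and $2$ for the new ones. Thus $W=W_1+W_2$ and $\cV=\cV_1+\cV_2$, where $W_2=-\sum_{\beta>s}v_\beta$. Put $n_j\coloneqq\rank\cV_j$. Since $P^\vee=-\kappa^{-1}P$, formula \eqref{eq:T} gives
\[ \cT=\cT_1+\cT_2+\cC-\kappa^{-1}\cC^\vee,\qquad
\cC\coloneqq\big(W_1^\vee-P^\vee\cV_1^\vee\big)\cV_2+W_2^\vee\cV_1 . \]
The two summands of $\cC$ have ranks $\rho n_2$ and $-\rho n_1$. For any class $N$ without fixed part, set
\[ \Psi(N)\coloneqq\Phi(N-\kappa^{-1}N^\vee)=\prod_{w\in N}\Big(-\frac{\vartheta(w+\epsilon)}{\vartheta(w)}\Big), \]
where $w$ runs over equivariant Chern roots, with signed multiplicities.

With empty legs, the only PT fixed point is the trivial pair, and the DT fixed points are plane partitions. So Theorem~\ref{thm:main}(i) in rank $(r|r)$ reads
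\begin{equation}\label{eq:coupled}
\int_{Y_n^{\DT|\PT}}\Phi(\cT_1)\Psi(\cC)\big|_{\cV_2=0}
=\sum_{n_1+n_2=n}\ \sum_{|\vec\pi|=n_2}\Phi(\cT_2)\int_{Y_{n_1}^{\PT|\DT}}\Phi(\cT_1)\Psi(\cC).
\end{equation}
Here $\vec\pi$ is a $\rho$-tuple of plane partitions, the spaces $Y$ have rank $(r|s)$, and $\int_Y$ abbreviates $\int_{[Y^\sH]^\vir}$.

\subsubsection{}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
By \eqref{eq:symmetry} and Theorem~\ref{thm:main}(i), we may assume $r>s$. Set $p=0$ in \eqref{eq:coupled}, multiply all new framing weights by $v$, and let $v\to\infty$. The classes $\cT_1$ and $\cT_2$ do not depend on $v$. A factor of $\Psi$ tends to $-\kappa^{1/2}$ if its weight tends to $\infty$, and to $-\kappa^{-1/2}$ if its weight tends to $0$. Hence
\[ \Psi(\cC)\to(-\kappa^{1/2})^{\rho n_2}(-\kappa^{-1/2})^{-\rho n_1}=(-\kappa^{1/2})^{\rho n}. \]
This factor cancels from the two sides. By \eqref{eq:symmetry}, $\sum_{\vec\pi}Q^{|\vec\pi|}\Phi(\cT_2)=\sZ_\rho$.
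\end{proof}

\subsection{Roots of unity}

\subsubsection{}\label{lem:regular}

Individual fixed components can have poles when $\kappa$ is a root of unity. To see that these cancel we use Thomason's localization theorem \cite{Tho}, as in \cite[\S3]{Arb}. It implies the following. If $h$ is an element of a torus acting on a scheme, and the $h$-fixed locus is proper, then the equivariant Euler characteristic of any coherent sheaf is regular at $h$. Let $\sT_0\coloneqq\ker\kappa\subset\sT$.

\begin{lemma}
For every symmetric Laurent polynomial $g$ and every $\epsilon_0\in\bC$, the function $\int_{Y_n}\Phi(\cT)\,g(\cV)$ is regular along $\epsilon=\epsilon_0$.
\end{lemma}

\begin{proof}
Expand in $p$, and then in the ratios of the framing weights, taken in some order. The bundles of Lemma~\ref{lem:fixed} extend to the classes $\chi(\cF)-\chi(\cO_{\bar C})$ on the schemes $M_{\lambda,m}$. So each coefficient is a finite sum of products of Euler characteristics $\chi(M_{\lambda,m},\hat\cO^\vir\otimes\mathcal G)$, with $\mathcal G$ an equivariant K-theory class, times a normalizing factor. That factor is regular by Lemma~\ref{lem:weights}(ii).

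A very general point of the hyperplane generates a subgroup of $\sT$ whose Zariski closure contains $\sT_0$. It remains to show that $M_{\lambda,m}^{\sT_0}$ is proper. A $\sT_0$-fixed pair is supported on the closures of the three axes, because all other orbits in $\bC^3$ have dimension two. Its slice at any $x_1\ne0$ is fixed by $\{t_1=t_2t_3=1\}$, which has isolated fixed points on $\Hilb(\bC^2)$. The same holds for the other axes. So the pair equals $\cO\to\cO_{\bar C}$ away from the origin. As in Lemma~\ref{lem:fixed}, it then comes from a quotient of $\coker\varphi$ or $\coker\varphi^\vee$ supported at the origin. Such quotients form a projective scheme, and $M_{\lambda,m}^{\sT_0}$ is closed in its image.
\end{proof}

\subsubsection{}\label{lem:diagonal}

Now let $\epsilon=2\pi ik/\rho$. Then $\kappa$ has order $d$, and $(-\kappa^{1/2})^\rho=\varsigma$. Since $e^{-x/2}\vartheta(x)$ is a function of $e^x$, the product defining $\Psi$ telescopes:
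\begin{equation}\label{eq:telescope}
\Psi(N)=(-\kappa^{1/2})^{\rank N}\qquad\text{if }N=(1+\kappa+\dots+\kappa^{d-1})N',
\end{equation}
provided that no weight of $N$ specializes to $1$.

Let $U\coloneqq\sum_{\beta>s}v_\beta^{-1}$. Divide the new indices into $\rho/d$ blocks of size $d$, so that $U=U_0\otimes\bC^d$. Let $h$ be a very general value of the parameters subject to two conditions: $\epsilon=2\pi ik/\rho$, and $h$ acts on $U$ by a diagonal matrix on $U_0$ tensored with $\operatorname{diag}(1,\kappa,\dots,\kappa^{d-1})$. Call $\vec\pi$ \emph{diagonal} if it is constant on each block.

\begin{lemma}
For every symmetric Laurent polynomial $g$, the sum $\sum_{|\vec\pi|=n}\Phi(\cT_2)\,g(\cV_2)$ is regular at $h$, coefficientwise in $p$. Its value there is
\[ \varsigma^n\sum_{|\vec\pi|=n,\ \vec\pi\text{ diagonal}}g(\cV_2). \]
\end{lemma}

\begin{proof}
The scheme $\Quot\coloneqq\Quot_n(U\otimes S)$ is the critical locus of $\mathsf w=\tr(x_1[x_2,x_3])$ on $\cN\coloneqq\cN_n^+(U,0)$. Its torus-fixed points are the tuples $\vec\pi$. At these points the universal quotient is $\kappa^{-1}\cV_2^\vee$ and the virtual tangent class is $\cT_2$. So each $p$-coefficient of the sum is the Euler characteristic of the Koszul complex of $d\mathsf w$, twisted by a K-theory class on $\cN$.

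The Zariski closure of the group generated by $h$ contains $\sT_0$ and the diagonal torus of $\GL(U_0)$. Thus $h$-fixed quotients are supported at the origin, $\Quot^h$ is proper, and the sum is regular at $h$. By the Lefschetz formula \cite{Tho}, its value is a sum over the connected components of $\Quot^h$. Each term is a twisted Euler characteristic of the Koszul complex of $d\mathsf w$, viewed as a section of $(\kappa^{-1}T^\vee)^h$ on $\cN^h$.

We remove most components by a cosection, in the manner of \cite{KL}. Let $\tau\in\End(U)$ be the identity of $U_0$ tensored with a cyclic permutation matrix, chosen so that $h\tau h^{-1}=\kappa^{-1}\tau$. The group $\GL(U)$ acts on $\cN$ and preserves $\mathsf w$. So contraction with the vector field of $\tau$ is an $h$-invariant map $\kappa^{-1}T^\vee\to\cO$ which kills $d\mathsf w$.

Suppose the vector field has no zero on a component of $\Quot^h$. Near that component, $d\mathsf w$ is a section of the kernel of a surjection $(\kappa^{-1}T^\vee)^h\to\cO$. Its Koszul complex is then an extension of the Koszul complex for the kernel and a shift of that complex by one. So the component contributes zero.

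At a zero of the vector field on $\Quot^h$, the kernel of the quotient is preserved by $\tau$ and by the diagonal torus of $\GL(U_0)$. Their joint eigenspaces in $U$ are lines $\ell$, so the kernel is $\bigoplus\ell\otimes I_\ell$ for $\sT_0$-fixed ideals $I_\ell$. By \cite[Lemma 4.1]{BF}, such ideals are monomial, and $\Hom(I_\ell,S/I_\ell)$ has no $\sT_0$-invariants. The element $h$ permutes the lines of each block transitively, and it preserves monomial ideals. Hence the zeros are exactly the diagonal tuples.

At a diagonal tuple, the Zariski tangent space of $\Quot$ is $N=N_0\otimes\End(\bC^d)$. Here $N_0$ is the tangent space of $\Quot_{n/d}(U_0\otimes S)$ at a torus-fixed point. Every weight of $N_0$ is non-trivial on $\sT_0$ or on the diagonal torus of $\GL(U_0)$, so $N^h=0$. Thus the point is isolated and reduced in $\Quot^h$, and it contributes $\Phi(\cT_2)g(\cV_2)$. The Hessian of $\mathsf w$ gives $\cT_2=N-\kappa^{-1}N^\vee$, so by \eqref{eq:telescope}
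\[ \Phi(\cT_2)=(-\kappa^{1/2})^{d^2\dim N_0}. \]

This depends only on the parity of $\dim N_0$. The space $N_0$ is the kernel of the Hessian on $\cN^+_{n/d}(U_0,0)$, a variety of dimension $\rho n/d^2+2(n/d)^2$. The Hessian pairs the weight $w$ with $\kappa^{-1}w^{-1}$. These differ, since $\kappa$ is not the square of a character, so the Hessian has even rank. Therefore $\dim N_0\equiv\rho n/d^2\pmod2$, and $\Phi(\cT_2)=(-\kappa^{1/2})^{\rho n}=\varsigma^n$.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Regularity is Lemma~\ref{lem:regular} with $g=1$. In \eqref{eq:coupled}, multiply the new framing weights by $v$, and expand $\Psi(\cC)$ in $p$ and then in $v^{-1}$. Each coefficient is a finite sum of products $g_1(\cV_1)g_2(\cV_2)$ of symmetric Laurent polynomials, whose coefficients are Laurent polynomials in the weights and $\kappa^{1/2}$. By Lemmas~\ref{lem:regular} and \ref{lem:diagonal} we may specialize term by term to $h$. Only diagonal $\vec\pi$ remain, and $\Phi(\cT_2)$ becomes $\varsigma^{n_2}$.

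For diagonal $\vec\pi$, including the empty tuple, both $W_2$ and $\cV_2$ are multiples of $1+\kappa+\dots+\kappa^{d-1}$. Hence so is $\cC$. By \eqref{eq:telescope},
\[ \Psi(\cC)=(-\kappa^{1/2})^{\rho(n_2-n_1)}=\varsigma^n, \]
identically in the Chern roots of $\cV_1$. This factor cancels from the two sides. Finally, a diagonal tuple is a $(\rho/d)$-tuple of plane partitions, each repeated $d$ times. So
\[ \sum_{\vec\pi\text{ diagonal}}(\varsigma Q)^{|\vec\pi|}=\sM\big((\varsigma Q)^d\big)^{\rho/d}.\qedhere \]
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The coefficient of \texorpdfstring{$Q$}{Q}}

\subsubsection{}

We need only two choices of legs: all legs empty, or $\lambda^1=((1),\emptyset,\emptyset)$ and all others empty. In the second case $I_C=(x_2,x_3)$, so $R_0=t_2+t_3$ and $R_1=t_2t_3$. In both cases the weights $a$ of $A$ and $b$ of $B$ are distinct. The fixed points of $\cN_1^+$ are $V=a$, and those of $\cN_1^-$ are $V=b$.

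Use an odd series $f$ in place of $\vartheta$, write weights additively, and put
\[ \omega(z)\coloneqq\prod_a\frac{f(z-a+\epsilon)}{f(z-a)}\prod_b\frac{f(b-z+\epsilon)}{f(b-z)},\qquad
c_0\coloneqq\prod_{i=1}^3\frac{f(\epsilon-\epsilon_i)}{f(\epsilon_i)}. \]
Let $\oint$ denote the sum of the residues at all $z=a$ and $z=b$. In Proposition~\ref{prop:model}, a tangent weight $w$ contributes $-f(w+\epsilon)/f(w)$. Therefore
\begin{equation}\label{eq:first}
\sV^{\DT|\PT}-\sV^{\PT|\DT}=(-1)^{\rho-1}\frac{c_0\,Q}{f(\epsilon)}\oint\omega\,dz+O(Q^2).
\end{equation}
In particular $\sV^\DT_\emptyset=1+c_0Q+O(Q^2)$.

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $f=\vartheta$ and put $Z\coloneqq e^z$. Since $W=A-\kappa B$,
\[ \omega=\omega_0\Big(1+p\big((1-\kappa)W^\vee Z+(1-\kappa^{-1})WZ^{-1}\big)+O(p^2)\Big). \]
The rational function $\omega_0(Z)$ has the expansions
\[ \kappa^{\rho/2}\big(1+(1-\kappa^{-1})WZ^{-1}+\cdots\big)\ \text{ at }\infty,\qquad
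\kappa^{-\rho/2}\big(1+(1-\kappa)W^\vee Z+\cdots\big)\ \text{ at }0. \]
In each order of $p$, the sum $\oint\omega\,dz$ is the constant term at $\infty$ minus the constant term at $0$. So
\[ \oint\omega\,dz=(\kappa^{\rho/2}-\kappa^{-\rho/2})\Big(1+p(1-\kappa)(1-\kappa^{-1})WW^\vee+O(p^2)\Big). \]
If $\kappa^\rho\ne1$, the coefficient of $pWW^\vee$ is non-zero. For empty legs, $WW^\vee$ does not involve $t_2,t_3$. The second choice of legs subtracts $u_1(1-t_2)(1-t_3)$ from $W$, and then $WW^\vee$ does involve them. Since $t_2,t_3$ remain free when $\epsilon$ is fixed, \eqref{eq:first} proves the claim.
\end{proof}

\subsection{Classification of genera}

\subsubsection{}

We prove Theorem~\ref{thm:classification}, starting with sufficiency. Since $\cT$ has rank zero, replacing $f(x)$ by $f(cx)/c$ only rescales the equivariant parameters. With Corollary~\ref{cor:K} and the limit $c\to0$, this proves sufficiency in (i).

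Replacing $f$ by $e^{cx^2}f$ multiplies $\Phi(\cT)$ by $\exp(-2c\ch_2\cT)$. On $\cN_n^\pm$ we have
\[ \ch_2(T-\kappa^{-1}T^\vee)=-\epsilon\,c_1(T)-\tfrac12\epsilon^2\rank T. \]
If $\dim A=\dim B$, then $c_1(T)$ does not involve $c_1(V)$, so this is the same constant on both quotients. Thus Theorem~\ref{thm:main}(i) is insensitive to Gaussian factors. Up to such factors and rescaling, the functions $\vartheta$ are all the $\sigma(x;g_2,g_3)$ with $g_2^3\ne27g_3^2$. Each homogeneous component of the identity is polynomial in $g_2,g_3$, so the identity holds for all $g_2,g_3$.

\subsubsection{}

For necessity, take $\lambda^1=((1),\emptyset,\emptyset)$. Put $\zeta\coloneqq f'/f$, $a'\coloneqq a-\epsilon/2$ and $b'\coloneqq b+\epsilon/2$. Then
\[ \log\omega=\epsilon g+\frac{\epsilon^3}{24}g''+O(\epsilon^5),\qquad g(z)\coloneqq\sum_a\zeta(z-a')-\sum_b\zeta(z-b'). \]
The sum $\oint\omega\,dz$ is a power series in $\epsilon$ and the differences of the points $a',b'$. In ranks $(1|0)$ and $(1|1)$ these are independent variables. The coefficient of $\epsilon^3$ is $\frac16\oint g^3dz$, where $\oint$ now sums the residues at the $a'$ and $b'$.

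Suppose the product formula holds in rank $(1|0)$. By \eqref{eq:first}, $\oint\omega\,dz=f(\epsilon)$, so $\oint g^3dz$ is constant. Take $(a_1',a_2')=(0,x)$ and $b_1'=x+\delta$. The coefficient of $\delta$ gives
\[ 0=\oint\zeta(z)^2\zeta'(z-x)\,dz=-\zeta''(x)-2\zeta(x)\zeta'(x). \]
So $f''/f=\zeta'+\zeta^2$ is constant. This proves (i).

Suppose Theorem~\ref{thm:main}(i) holds in rank $(1|1)$, so that $\oint g^3dz=0$. After multiplying $f$ by a Gaussian, we may assume that $\wp\coloneqq-\zeta'$ is $z^{-2}+O(z^2)$. Take $(a'_1,a_2')=(0,x)$ and $(b_1',b_2')=(\delta_1,x+\delta_2)$. The coefficient of $\delta_1^2\delta_2$ gives
\[ 0=\oint\wp(z)^2\wp(z-x)\,dz=-\tfrac16\wp'''(x)+2\wp(x)\wp'(x). \]
Two integrations give $\wp'^2=4\wp^3-g_2\wp-g_3$ for constants $g_2,g_3$. So $\wp$ is the Weierstrass series and $f=\sigma(x;g_2,g_3)$. This proves (ii), and completes the proof of Theorem~\ref{thm:classification}. \qed

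\end{document}
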